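\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\ro}{\mathsf{RO}}
\newcommand{\score}{\mathsf{score}}
\newcommand{\pay}{\mathsf{pay}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\List}{\mathcal{L}}

\title{Online Covering on Semi-Random Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random-order guarantee is an average over all orders of the input, and it may say nothing once the order is slightly biased.
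Lang proved that Meyerson's facility location algorithm degrades smoothly when a $t$-bounded adversary tampers with a random order, and asked whether smooth degradation is the rule.
We show that it is the rule for all online covering problems.
Suppose a problem has competitive ratio $\rho$ in random order and $f(s)$ on $s$ adversarially ordered requests.
Then its ratio on $t$-semirandom streams of $n$ requests is $O(\rho\frac{\log T}{\log\log T}+f(T))$, where $T=t\cdot\mathrm{polylog}(n)$ if requests have polylogarithmically many bits.
The reduction is black-box and information-theoretic, and it holds instance by instance.
It also turns a guarantee on average over orders into a guarantee on all but an exponentially small fraction of orders.

A lower bound shows that the factor $\frac{\log T}{\log\log T}$ is optimal.
For streaming space the answer to Lang's question is the opposite: it can grow exponentially between $t$ and $t+1$.
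\end{abstract}

\section{Introduction}

How much does an online algorithm owe to the order of its input?
For facility location with $n$ demands, the best competitive ratio is $\Theta(\frac{\log n}{\log\log n})$ in adversarial order~\cite{F08} and $O(1)$ in random order~\cite{M01}.
For set cover with $m$ sets, shuffling the input improves $O(\log m\log n)$~\cite{AAABN09} to $O(\log mn)$~\cite{GKL21}.
The better bounds are averages over all $n!$ orders.
They let an algorithm perform badly on a $1/n$ fraction of the orders, and a weak adversary may be able to steer the input into that fraction.
Guha and McGregor proposed the following model of a weak adversary.

\begin{definition}[$t$-semirandom order,~\cite{GM06,L18}]
When a stream is reordered, $x$ \emph{overtakes} $y$ if $x$ was originally after $y$ and is now before it.
A $t$-bounded adversary reorders a stream so that every element overtakes fewer than $t$ others.
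Applied to a uniformly random order, it produces a $t$-semirandom order.
\end{definition}

\noindent
Thus the adversary may hold back $t-1$ elements at a time, each for as long as it likes.
It knows the whole original order and may be randomized, but it does not see the coins of the algorithm.

Sublinear Open Problem \#15~\cite{sub15} asks for algorithms whose performance degrades smoothly as the order becomes less random.
Lang~\cite{L18} gave one for facility location with uniform opening costs: Meyerson's algorithm has ratio $O(\frac{\log t}{\log\log t})$, and this is optimal.
His proof is specific to that algorithm.
He noted that in his results an adversarial bound $f(n)$ becomes $f(t)$, and he asked whether bounds always degrade smoothly in $t$ or can jump sharply.

We answer this question for the whole class of online covering problems.
We do so in a broader model, which limits only how much the order can be biased.

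\begin{definition}[$K$-diffuse order] \label{def:diffuse}
Cutting a stream of $n$ elements at fixed positions partitions it into a sequence of sets.
A distribution on orders is $K$-diffuse if, for every choice of at most $\lceil\log_2 n\rceil$ cut positions, each such partition has at most $e^K$ times the probability that it has in random order.
\end{definition}

\noindent
This model contains $t$-semirandom order, with $K=O(t\log^2 n)$.
It also contains random order with $t$ adversarially injected elements, and random order conditioned on any event of probability $e^{-K}$.

\subsection{Our Contributions}

In Section~\ref{sec:main} we make any random-order algorithm $\A$ for any covering problem robust.
Let $\ro_\A(X)$ be the expected cost of $\A$ when the requests $X$ arrive in random order.
Let $f(s)$ be the adversarial-order ratio on $s$ requests, and suppose that a request can be written in $b$ bits.
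For $K\ge\ln n$, we obtain expected cost
\[
O\Big(\frac{\log K}{\log\log K}\Big)\cdot\ro_\A(X)\;+\;O\big(f(s)\big)\cdot\opt(X),
\qquad s=O\big(K(b+\log n)\log^2 n\big),
\]
on every $X$ in every $K$-diffuse order.
We assume nothing about $\A$; a single misplaced request may ruin it.
The natural approach is to run $\A$ on a subsample so sparse that the bias disappears, but this loses a factor of about $K$.
Our loss is exponentially smaller.

Table~\ref{table:results} shows what follows for $t$-semirandom order.
The theorem also says something about random order itself: for every input, the bound above holds on all but an $e^{-K}$ fraction of the orders.

In Section~\ref{sec:lower} we show that the factor multiplying $\ro_\A(X)$ cannot be improved, even on problems where the second term is $O(\opt)$.
So the quantity $\frac{\log t}{\log\log t}$, which Lang found for facility location, is the worst-case price of semirandomness for covering problems in general.

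The main tool is a statement about random subsets, proved in Section~\ref{sec:completion}.
It says that, except with exponentially small probability, a random set can be thinned and slightly enlarged into a typical sparser one.
Section~\ref{sec:models} returns to sharp jumps.
For $t\ge36\ln n$, doubling $t$ changes the ratio of a covering problem by at most a constant factor.
In contrast, streaming space can jump from logarithmic to linear between $t$ and $t+1$.

Our results concern competitive ratios, and the reduction does not run in polynomial time.
Because of the polylogarithmic factors in $T$, it recovers Lang's bound for facility location only when $t\ge(b+\log n)^{\Omega(1)}$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\small
\begin{tabular}{|l||c|c||c|c|}
\hline
Problem & Random & Adversarial & $t$-semirandom & Source\\ \hline
Facility location, uniform & $1$ & $\frac{\log n}{\log\log n}$ & $\frac{\log t}{\log\log t}$ & \cite{L18}\\ \hline
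Any covering problem & $\rho$ & $f(n)$ & $\rho\frac{\log T}{\log\log T}+f(T)$ & here\\ \hline
Facility location, any costs & $1$ & $\frac{\log n}{\log\log n}$ & $\frac{\log T}{\log\log T}$ & here\\ \hline
Set cover & $\log mn$ & $\log m\log n$ & $\frac{\log mn\,\log T}{\log\log T}+\log m\log T$ & here\\ \hline
\end{tabular}
\caption{Upper bounds on the expected competitive ratio, up to constant factors. Here $T=\Theta(t(b+\log n)\log^4 n)$. The last two rows are instances of the second.}
\label{table:results}
\end{table}

\subsection{Prior Work}

\paragraph{Random-Order Covering:}
Meyerson~\cite{M01} gave $O(1)$-competitive algorithms for facility location with uniform and with arbitrary opening costs; see~\cite{KNR23,HJ26,PT26} for improved constants.
Gupta, Kehne and Levin treated set cover~\cite{GKL21}.
They later gave black-box reductions from prophet and sample-based models to random order, for essentially the class of problems considered here~\cite{GKL24}.
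That paper also asks whether nearly random orders suffice.
It shows that orders with a $1-\epsilon$ fraction of the full entropy can be hard for set cover.
In that example $K$ is about $\epsilon n\log n$, so it is consistent with our theorem.

\paragraph{Semirandom Orders:}
Besides $t$-bounded adversaries, the literature considers nonuniform arrival distributions~\cite{KKN15}, Byzantine arrivals~\cite{BGSZ20}, adversarial injections~\cite{GKRS20} and randomly ordered batches~\cite{GLR26}.
The algorithms in these papers are designed for particular problems.

\paragraph{Algorithms with a Sample:}
The closest work is by Hebbar, Kumar, Levin, Naor and Panigrahi~\cite{HKLNP26}.
They receive in advance a $p$-fraction of the input, in which $k$ elements are corrupted.
They prove tight bounds, at most logarithmic in $k/p$, for set cover, facility location and related problems.
They use the fact that a $1/k$ fraction of the sample is nearly clean, and they handle the rest with problem-specific tools such as online rounding.
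For set cover their bounds have a better, additive form.
We share the idea of thinning, but we have no sample in advance and no structure to exploit.

\paragraph{Techniques:}
Charging the cost of unseen requests to a random-order run is an idea from~\cite{GKL24}.
Validating a short list of hypotheses is the Occam argument of~\cite{BEHW87}.
Lemma~\ref{lem:combine} is a doubling argument in the style of~\cite{ABM93}, and Section~\ref{sec:completion} adapts Marton's coupling proof of the blowing-up lemma~\cite{Marton86}.

\section{Preliminaries}

A \emph{covering problem} has a finite set of resources with nonnegative prices, and a set $U$ of at most $2^b$ possible requests.
We write $c(F)$ for the total price of a set $F$ of resources.
A request $x$ has a service cost $d(x,F)\in[0,\infty]$, which does not increase as $F$ grows and is finite when $F$ contains every resource.
For a multiset $X$ of requests,
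\[
\opt(X)=\min_F\Big(c(F)+\sum_{x\in X}d(x,F)\Big).
\]
In facility location, $d(x,F)$ is the distance to the nearest facility.
In set cover and Steiner problems it is $0$ or $\infty$.
We treat the elements of $X$ as distinct labeled copies.

An online algorithm knows the problem and $n=|X|$.
When $x$ arrives it may irrevocably buy resources.
It then pays $d(x,F)$, which must be finite, where $F$ is everything it owns.
We write $f(s)\ge1$ for a nondecreasing function such that, for each $s$, some online algorithm is $f(s)$-competitive in expectation on every sequence of at most $s$ requests.

The \emph{augmentation cost} of $x$ is
\[
g(x,F)=\min_G\big(c(G\setminus F)+d(x,F\cup G)\big).
\]
It does not increase as $F$ grows.
An algorithm that owns exactly $F$ pays at least $g(x,F)$ for $x$, and one that owns a superset of $F$ can pay at most this.
The \emph{greedy} algorithm always pays the augmentation cost.
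Since $g(x,\varnothing)\le\opt(X)$ for $x\in X$, its total cost is at most $n\,\opt(X)$.

\begin{fact} \label{fact:chernoff}
Let $Y$ have mean $\mu$, and let it be a sum of independent indicators or the number of special elements in a uniform sample without replacement.
For $w\ge0$, each of the events $Y>2\mu+w$ and $Y<\mu/2-w$ has probability at most $e^{-w}$.
\end{fact}
\begin{proof}
Apply Markov's inequality to $E[e^{Y}]\le e^{(e-1)\mu}$ and $E[e^{-Y}]\le e^{-(1-1/e)\mu}$.
Both bounds hold without replacement by~\cite[Theorem 4]{H63}.
\end{proof}

\begin{lemma} \label{lem:diffuse}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] A distribution in which no order has probability above $e^K/n!$ is $K$-diffuse.
\item[(b)] Inserting $t$ fixed requests adversarially into a random order of the other $n-t$ gives a $(t\ln n)$-diffuse order.
\item[(c)] A $t$-semirandom order is $(2t\lceil\log_2n\rceil\ln n)$-diffuse.
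\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate.
In (b), each order has probability at most $1/(n-t)!\le n^t/n!$.
For (c), compare the first $j$ requests delivered with the first $j$ of the original order.
A request in the first set but not the second overtakes every request in the second but not the first.
So the symmetric difference has fewer than $2t$ elements, and there are at most $n^{2t}$ possibilities for it.
Each delivered partition therefore arises from at most $n^{2t\lceil\log_2n\rceil}$ original partitions, and these are equally likely.
\end{proof}

\begin{lemma} \label{lem:combine}
\begin{enumerate}
\item[(a)] Given online algorithms $\A_1,\dots,\A_q$, there is one whose cost is always at most $8\ell^2$ times the cost of $\A_\ell$, for every $\ell$.
\item[(b)] Given a randomized online algorithm, there is another with the following property. On any sequence where the first pays at most $z$ with probability at least $\frac12$, the second pays at most $8z$ in expectation.
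\end{enumerate}
\end{lemma}
\begin{proof}
To \emph{follow} a simulated algorithm at a step is to buy everything it owns after that step.
Following it at any set of steps costs no more than its cumulative cost at the last of them.
Below, a budget $\beta$ is a nondecreasing quantity rounded up to $0$ or a power of two.
Its distinct values sum to at most $4$ times the final unrounded quantity.

(a) Let $\beta$ round $\min_\ell \ell^2\cdot(\text{cost of $\A_\ell$ so far})$, and follow an $\A_\ell$ whose cost so far is at most $\beta/\ell^2$.
Each value of $\beta$ costs at most $\sum_\ell\beta/\ell^2\le2\beta$.

(b) Let $\beta$ round the least median of the given algorithm's cost on the current prefix.
Follow one simulated run.
Whenever $\beta$ changes or the cost of the run exceeds $\beta$, draw fresh runs from the start until one has cost at most $\beta$.
Fix a value of $\beta$.
Each fresh run stays within it until its last step with probability at least $\frac12$.
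So at most two runs are drawn in expectation, and this value costs at most $2\beta$ in expectation.
\end{proof}

\section{Online Covering} \label{sec:main}

\begin{theorem} \label{thm:main}
There is an absolute constant $c_0$ such that the following holds.
Let $\A$ be any online algorithm for a covering problem, let $K$ be an integer with $\max(16,\ln n)\le K\le n^2$, and let $s=\lceil c_0K(b+\log n)\log^2n\rceil$.
Then there is an online algorithm whose expected cost, on every multiset $X$ of $n$ requests in every $K$-diffuse order, is
\[
O\Big(\frac{\log K}{\log\log K}\Big)\cdot\ro_\A(X)+O\big(f(s)\big)\cdot\opt(X).
\]
The hidden constants are absolute.
\end{theorem}

\noindent
Every distribution is $(n\ln n)$-diffuse, so the upper limit on $K$ is no restriction.

\begin{proof}
Set $\kappa=2K$.
By Lemma~\ref{lem:core} below, there is a bound $z$ of the stated form such that, in every $\kappa$-diffuse order, Algorithm~\ref{alg:core} pays at most $z$ with probability at least $\frac23$.
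Call an order \emph{bad} if on that order the algorithm pays at most $z$ with probability less than $\frac12$.

In a $K$-diffuse distribution, the bad orders have probability less than $1/n$.
Otherwise, conditioning on them would give a $(K+\ln n)$-diffuse distribution with success probability less than $\frac12$.

Apply Lemma~\ref{lem:combine}(b) to Algorithm~\ref{alg:core}, and combine the result with greedy by Lemma~\ref{lem:combine}(a).
The expected cost is at most $64z$ on an order that is not bad, and at most $32n\,\opt(X)$ on every order.
In total it is at most $64z+32\,\opt(X)$.
\end{proof}

It remains to describe and analyze Algorithm~\ref{alg:core}.
It runs $\A$ on a subsample of rate $p=\Theta(1/\kappa)$, which is close to a true random order.
This run lags behind the stream by a factor of $1/p$.
Before each block of the stream, the algorithm tries to make up the lag.
It cannot simply feed $\A$ the other requests it has seen, because they are biased and important ones may be missing.
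Instead it lists many continuations of the run, each using half of these requests and a few guessed ones, and tests them on held-out requests.
The blocks grow by a factor of $R$.
Each part of the run of $\A$ is then bought about $\log_R(1/p)$ times, and the cost of serving requests grows by a factor of $R$.
Choosing $R$ near $\sqrt{\log\kappa}$ gives the bound.

Fix $X$, and let $\B$ be $f(s)$-competitive on at most $s$ requests.
The parameters are
\begin{gather*}
R=\lceil\sqrt{\ln\kappa}\,\rceil\ge2,\qquad L=\lceil\log_Rn\rceil,\qquad \tau_i=R^{\,i-L}\ \ (0\le i\le L),\qquad p=\frac1{200\kappa},\\
k=3\kappa,\qquad h=40k,\qquad N=\lceil2ke^h\rceil,\qquad \Lambda=N(1+n2^b)^h,\qquad w=\lceil\ln(3n\Lambda)\rceil+k.
\end{gather*}
Note that $w\ge h$ and $w=O(\kappa(b+\log n))$.
Also $RL=O(\log^2n)$, so $42RLw\le s$ for a suitable $c_0$.

The algorithm fixes one random seed $\omega$ for $\A$.
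For a sequence $C$ of at most $n$ requests, $\A(C)$ is the set of resources that $\A$ owns after reading $C$ with this seed.
Each request is \emph{marked} independently with probability $p$.

Each request $x$ also gets a \emph{timestamp} $\theta(x)$.
Draw $n$ independent uniform numbers from $[0,1]$.
Give those in $[0,\tau_0]$ to the first arrivals, in random order; these arrivals form block $0$.
Give those in $(\tau_0,\tau_1]$ to the next arrivals, in random order; these form block $1$.
Continue up to block $L$.

\begin{algorithm}[ht]
\caption{Input: algorithms $\A$ and $\B$, a parameter $\kappa$, a stream of $n$ requests}\label{alg:core}
\begin{algorithmic}[1]
\State forward the requests of block $0$ to $\B$
\For{$i=0,\dots,L-1$}
  \State $M_i\gets$ the marked requests with $\theta\le\tau_i/2$, sorted by $\theta$
  \State $S_i\gets$ the unmarked requests with $\theta\le\tau_i/2$
  \State $V_i\gets$ the requests with $\tau_i/2<\theta\le\tau_i$
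  \State $\List_i\gets\varnothing$
  \For{$N$ independent repetitions}
    \State $W\gets$ a uniformly random subset of $S_i$, in random order
    \For{each $C$ obtained from $W$ by inserting at most $h$ elements of $U$}
      \State add $\A(M_iC)$ to $\List_i$ if $|M_iC|\le n$
    \EndFor
  \EndFor
  \For{each $F\in\List_i$}
    \State $\epsilon(F)\gets$ the $4w$-th largest $g(x,F)$ over $x\in V_i$, or $0$ if $|V_i|<4w$
    \State $\score(F)\gets c(F\setminus\A(M_i))+R\sum_{x\in V_i}\min(g(x,F),\epsilon(F))$
  \EndFor
  \State buy a set $F_i\in\List_i$ of minimum score
  \For{each request $x$ of block $i+1$}
    \If{$g(x,F_i)\le\epsilon(F_i)$} serve $x$ at cost at most $g(x,F_i)$
    \Else{} forward $x$ to $\B$
    \EndIf
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

Here $M_iC$ denotes concatenation, and $|\List_i|\le\Lambda$.
A forwarded request is served by following $\B$.
If more than $s$ requests are forwarded, the surplus is served greedily.
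We attach the coins that define each $W$ to the requests: one fair coin and one random sorting key per request and repetition.

Let $P$ be the joint law of the timestamps, the marks, $\omega$ and these coins when the order is $\kappa$-diffuse.
Let $Q$ be their law in random order.
Under $Q$ the timestamps are independent and uniform.
Under both laws the remaining variables are independent of the timestamps and have the same distribution.

\begin{fact} \label{fact:density}
$P(\Ev)\le e^\kappa Q(\Ev)$ for every event $\Ev$.
\end{fact}
\begin{proof}
The block sizes have the same law in both cases.
Given the sizes, Definition~\ref{def:diffuse} bounds the ratio of the probabilities of each partition into blocks by $e^\kappa$.
Given the partition, the timestamps are independent and uniform in their intervals in both cases.
\end{proof}

We first define what an unbiased continuation would cost.
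Let $Y_i=X\setminus M_i$ and
\[
a_i=\frac{(1-p)\tau_i/2}{1-p\tau_i/2}.
\]
Under $Q$, given $M_i$ and $\omega$, each request of $Y_i$ lies in $S_i$ independently with probability $a_i$.
For a sequence $C$ of distinct requests from $Y_i$, let
\[
\Psi_i(C)=c\big(\A(M_iC)\setminus\A(M_i)\big)+R\tau_i\sum_{x\in Y_i\setminus C}g\big(x,\A(M_iC)\big).
\]
Let $\psi_i$ be the mean of $\Psi_i(C)$ when $C$ contains each request of $Y_i$ independently with probability $a_i/2$, in random order.
It is a function of $M_i$ and $\omega$.
Finally, let
\[
Z=c(\A(M_{L-1}))+\sum_{i=0}^{L-1}\psi_i,\qquad
\lambda=2+\log_R(1/p)+8R=O\Big(\frac{\log\kappa}{\log\log\kappa}\Big).
\]

\begin{lemma} \label{lem:ideal}
$E_Q[Z]\le\lambda\,\ro_\A(X)$.
\end{lemma}
\begin{proof}
Consider an ideal run of $\A$ in which each request has an independent uniform time $v(x)\in[0,1]$ and the requests are read in order of $v$.
Let $\pay(u,u']$ be what $\A$ pays for the requests with times in $(u,u']$, so that $E[\pay(0,1]]=\ro_\A(X)$.
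Put $\sigma_i=p\tau_i/2$ and $\sigma_i'=(1+p)\tau_i/4$.
Then $(\sigma_i'-\sigma_i)/(1-\sigma_i)=a_i/2$.
So the pair $(M_i,C)$ in the definition of $\psi_i$ is distributed under $Q$ as the portions of the ideal run in $(0,\sigma_i]$ and $(\sigma_i,\sigma_i']$.

It follows that $E_Q[c(\A(M_{L-1}))]\le\ro_\A(X)$, and that the first term of $\Psi_i$ has mean at most $E[\pay(\sigma_i,\sigma_i']]$.
We have $\sigma_i'/\sigma_i\le1/p$, and the $\sigma_i$ grow by a factor of $R$.
So each time lies in at most $1+\log_R(1/p)$ of these intervals, and the first terms sum to at most $(1+\log_R(1/p))\ro_\A(X)$.

For the second term, let $F^x_u$ be what $\A$ owns after reading the requests other than $x$ with times below $u$.
This set grows with $u$ and is independent of $v(x)$.
If $v(x)=u$, then $\A$ pays at least $g(x,F_u^x)$ for $x$.
Hence
\[
E[\pay(\sigma_i'/2,\sigma_i']]\ \ge\ \sum_{x\in X}\int_{\sigma_i'/2}^{\sigma_i'}E[g(x,F^x_u)]\,du\ \ge\ \frac{\sigma_i'}2\sum_{x\in X}E[g(x,F^x_{\sigma_i'})].
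\]
If $v(x)>\sigma_i'$, then $F^x_{\sigma_i'}$ is what the ideal run owns at time $\sigma_i'$.
Since $\tau_i\le4\sigma_i'$, the second term of $\Psi_i$ has mean at most $8R\cdot E[\pay(\sigma_i'/2,\sigma_i']]$.
These intervals are disjoint because $R\ge2$, so the second terms sum to at most $8R\,\ro_\A(X)$.
\end{proof}

The quantity $Z$ depends on the order only through the marked requests.
There are too few of them to carry the bias.

\begin{lemma} \label{lem:transfer}
$P(Z>20\lambda\,\ro_\A(X))\le\frac1{10}$.
\end{lemma}
\begin{proof}
Under $Q$ the probability is at most $\frac1{20}$, by Lemma~\ref{lem:ideal} and Markov's inequality.

Enumerate $X$.
Let $D_x$ be the expected relative entropy, with respect to the uniform law, of the $P$-law of $\theta(x)$ given the timestamps of the requests enumerated before $x$.
The chain rule and Fact~\ref{fact:density} give $\sum_xD_x\le\kappa$.
By convexity, conditioning on fewer timestamps does not increase $D_x$.
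So for any fixed $J\subseteq X$, the timestamps of $J$ have relative entropy at most $\sum_{x\in J}D_x$.

Now let $J$ be the set of marked requests.
The triple consisting of $\omega$, $J$ and the timestamps of $J$ determines $Z$.
Its law under $P$ has relative entropy at most $p\kappa=\frac1{200}$ with respect to its law under $Q$.
By Pinsker's inequality the two laws are within total variation distance $\frac1{20}$.
\end{proof}

The other events we need fail with exponentially small probability under $Q$, so Fact~\ref{fact:density} will transfer them.
The first is that the list contains a good continuation.

\begin{lemma} \label{lem:list}
Fix $i$. With $Q$-probability at least $1-2e^{-k}$, the list $\List_i$ contains $\A(M_iC)$ for some sequence $C$ of distinct requests from $Y_i$ with $|C\setminus S_i|\le h$ and $\Psi_i(C)\le4\psi_i$.
\end{lemma}
\begin{proof}
Condition on $M_i$ and $\omega$.
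Let $\G$ be the family of subsets of $Y_i$ on which $\Psi_i$, averaged over all orderings of the subset, is at most $2\psi_i$.
By Markov's inequality, a random subset of density $a_i/2$ lies in $\G$ with probability at least $\frac12$.
Again by Markov's inequality, at least half of the orderings of each member of $\G$ have $\Psi_i\le4\psi_i$.

Apply Theorem~\ref{thm:completion} from Section~\ref{sec:completion}.
Except with probability $e^{-k}$, the set $S_i$ has the following property.
At least an $e^{-h}$ fraction of its subsets $W$ satisfy $W\cup H\in\G$ for some $H\subseteq Y_i\setminus S_i$ with $|H|\le h$.
A random ordering of such a $W$ is distributed as the restriction of a random ordering of $W\cup H$.
So with probability at least $\frac12$ it extends, by at most $h$ insertions, to a sequence with $\Psi_i\le4\psi_i$.
Each repetition therefore succeeds with probability at least $e^{-h}/2$, and all $N$ fail with probability at most $e^{-k}$.
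\end{proof}

The second event is that $V_i$ predicts the next block for every candidate.
For $F\in\List_i$ and $y\ge0$, count the requests $x$ with $g(x,F)>y$.
Let $z(y)$ be their number among the requests with $\theta>\tau_i/2$, let $z_V(y)$ be their number in $V_i$, and let $z_B(y)$ be their number in block $i+1$.
Put $\gamma=\frac{\tau_i/2}{1-\tau_i/2}$, and note that $\gamma\le\tau_i\le\frac12$.

\begin{lemma} \label{lem:counts}
Fix $i$. With $Q$-probability at least $1-e^{-k}$, for all $F\in\List_i$ and all $y\ge0$,
\begin{equation} \label{eq:counts}
\gamma z(y)/2-w\le z_V(y)\le2\gamma z(y)+w\qquad\text{and}\qquad z_B(y)\le4R\gamma z(y)+w.
\end{equation}
\end{lemma}
\begin{proof}
Condition on the marks, $\omega$, the list coins and the values $\min(\theta(x),\tau_i/2)$.
This fixes $\List_i$.
The timestamps above $\tau_i/2$ remain independent and uniform on $(\tau_i/2,1]$.
Each puts its request in $V_i$ with probability $\gamma$, and in block $i+1$ with probability $2(R-1)\gamma$.
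For each $F$, at most $n$ distinct nonempty sets are counted as $y$ varies.
By Fact~\ref{fact:chernoff} and a union bound, the failure probability is at most $3n\Lambda e^{-w}\le e^{-k}$.
\end{proof}

\begin{lemma} \label{lem:phase}
Suppose that the events of Lemmas~\ref{lem:list} and~\ref{lem:counts} hold for $i$.
Then at most $41Rw$ requests of block $i+1$ are forwarded.
Buying $F_i\setminus\A(M_i)$ and serving the other requests of the block costs at most $176\psi_i$.
\end{lemma}
\begin{proof}
For every $F\in\List_i$, the inequalities~\eqref{eq:counts} give $z_B\le8Rz_V+9Rw$.
By the definition of $\epsilon(F)$, we have $z_V(\epsilon(F))<4w$, and $z_V(y)\ge4w$ whenever $y<\epsilon(F)$.

Take $F=F_i$.
The number of forwarded requests is $z_B(\epsilon(F))\le41Rw$.
For $y<\epsilon(F)$ we have $z_B(y)\le11Rz_V(y)$.
So the requests that are not forwarded cost at most
\[
\int_0^{\epsilon(F)}z_B(y)\,dy\le11R\int_0^{\epsilon(F)}z_V(y)\,dy=11R\sum_{x\in V_i}\min(g(x,F),\epsilon(F)).
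\]
Including the purchase, the cost is at most $11\,\score(F_i)$.

Now take $F=\A(M_iC)$, with $C$ as in Lemma~\ref{lem:list}.
Let $z'(y)$ be the number of $x\in Y_i\setminus C$ with $g(x,F)>y$.
A request with $\theta>\tau_i/2$ lies in $Y_i\setminus S_i$, so $z(y)\le z'(y)+h$.
Since $2\gamma h\le w$, for $y<\epsilon(F)$ we get
\[
z_V(y)\le2\tau_iz'(y)+2w\le2\tau_iz'(y)+z_V(y)/2.
\]
Hence $z_V(y)\le4\tau_iz'(y)$.
Integrating over $y$ gives $\score(F)\le4\Psi_i(C)\le16\psi_i$.
Finally, $\score(F_i)\le\score(F)$.
\end{proof}

\begin{lemma} \label{lem:core}
In every $\kappa$-diffuse order, with probability at least $\frac23$, Algorithm~\ref{alg:core} pays at most $3520\lambda\,\ro_\A(X)+10f(s)\opt(X)$.
\end{lemma}
\begin{proof}
Under $Q$, block $0$ has expected size $n\tau_0\le1$.
So it has at most $2+w$ requests, except with probability $e^{-k}$.
This event and those of Lemmas~\ref{lem:list} and~\ref{lem:counts}, for all $i$, fail with total $Q$-probability at most $(3L+1)e^{-k}\le4ne^{-3\kappa}$.
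By Fact~\ref{fact:density} and $\kappa\ge\max(32,\ln n)$, they fail with $P$-probability less than $\frac1{100}$.

Suppose they hold.
By Lemma~\ref{lem:phase}, at most $2+w+41RLw\le s$ requests are forwarded.
The sets $\A(M_i)$ are nested, so the cost apart from $\B$ is at most $176Z$.
Lemma~\ref{lem:transfer} bounds $Z$ except with probability $\frac1{10}$.

The forwarded sequence does not depend on the coins of $\B$, and its optimum is at most $\opt(X)$.
By Markov's inequality, $\B$ pays at most $10f(s)\opt(X)$ except with probability $\frac1{10}$.
The three failure probabilities sum to less than $\frac13$.
\end{proof}

\subsection{Applications}

\begin{corollary} \label{cor:semi}
Suppose a covering problem has a $\rho$-competitive algorithm for random order.
Then it has an algorithm with ratio $O(\rho\frac{\log T}{\log\log T}+f(T))$ for $t$-semirandom order, where $T=\Theta(t(b+\log n)\log^4n)$.
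The same ratio is achieved against $t$ adversarial injections.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with the value $K=O(t\log^2n)$ from Lemma~\ref{lem:diffuse}.
\end{proof}

For facility location with arbitrary opening costs in a metric space of $2^b$ points, $\rho=O(1)$~\cite{M01} and $f(s)=O(\frac{\log s}{\log\log s})$~\cite{F08}.
The resulting ratio matches the lower bound $\Omega(\frac{\log t}{\log\log t})$ of~\cite{L18} whenever $t\ge(b+\log n)^{\Omega(1)}$.
For set cover, $\rho=O(\log mn)$~\cite{GKL21} and $f(s)=O(\log m\log s)$~\cite{AAABN09,BN09}.
Here $2^b$ is the size of the ground set if the set system is known, and one can always take $b=m$.
This gives Table~\ref{table:results}.

\begin{corollary}
For every $X$, the algorithm of Theorem~\ref{thm:main} meets its bound, in expectation over its own coins, on all but an $e^{-K}$ fraction of the orders of $X$.
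\end{corollary}
\begin{proof}
Otherwise the uniform distribution on the violating orders would be $K$-diffuse by Lemma~\ref{lem:diffuse}(a), contradicting the theorem.
\end{proof}

\paragraph{Remark on Unknown $K$:}
Let $r(K)=\rho\frac{\log K}{\log\log K}+f(s)$, with $s$ as in Theorem~\ref{thm:main}.
A single algorithm has ratio $O(r(K)\log^2r(K))$ for all admissible $K$ at once.
Let $\A_\ell$ be the algorithm for the largest admissible $K$ with $r(K)\le2^\ell$, or greedy if there is none.
Combine these by Lemma~\ref{lem:combine}(a), and compare with $\ell=\lceil\log_2r(K)\rceil$.

\section{Lower Bound} \label{sec:lower}

Some dependence on both $\rho$ and $f$ is unavoidable: the adversary may leave the order alone, and it fully controls a stream of $t$ requests.
We now show that the factor multiplying $\rho$ is also necessary.
The adversary keeps informative requests hidden until it is too late to use them.

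\begin{theorem} \label{thm:lower}
Fix a constant $a\ge6$.
Let $n$ be sufficiently large, let $2\le t\le\sqrt n$, and let $q=\lceil t\ln^an\rceil$.
There is a covering problem with $b\le\ln n$ and $f(q)=1$ that has ratio $\rho=O(\frac{\log n}{\log q})$ in random order, but on which every algorithm has ratio $\Omega(\frac{\log n}{\log\log n})$ in $t$-semirandom order.
\end{theorem}

Here $T\le q$, so $f(T)=1$ in Corollary~\ref{cor:semi}.
The lower bound is $\Omega(\rho\frac{\log t}{\log\log n})$, which matches that corollary whenever $\log t\ge(\log n)^{\Omega(1)}$.
For $t=\lfloor\sqrt n\rfloor$, both $\rho$ and $f(T)$ are constant, and the optimal ratio is $\Theta(\frac{\log t}{\log\log t})$.

\paragraph{The Problem:}
Let $\Gamma=\lceil\ln^{a+2}n\rceil$ and $D=\lfloor\log_\Gamma(n/q)\rfloor=\Theta(\frac{\log n}{\log\log n})$.
Take a complete binary tree of depth $D$.
The resources are its leaves, each of price $1$.
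The requests are its nodes, so we may take $b=D+1\le\ln n$.
A request is free if it is \emph{covered}, meaning that a leaf in its subtree has been bought.
Otherwise it costs $1/q$.
On at most $q$ requests it is optimal to buy nothing, so $f(q)=1$.
On $n\ge q$ requests, $\opt\ge1$.

\paragraph{The Cost in Random Order:}
Let $n_0=q$ and $n_{j+1}=\min(n,\lfloor\sqrt q\rfloor n_j)$.
This defines $O(\frac{\log n}{\log q})$ epochs.
The first $q$ requests cost at most $1$.
After $n_j$ requests, buy the set $\hat F$ minimizing $\phi(F)=|F|+\eta\,\hat u(F)$.
Here $\hat u(F)$ counts the requests so far that $F$ does not cover, and $\eta=\frac{n_{j+1}}{qn_j}\le\frac1{D+1}$.
Buy nothing else until time $n_{j+1}$.

Condition on the set of the first $n_{j+1}$ requests, and let $u(F)$ count those that $F$ does not cover.
The epoch costs at most $|\hat F|+u(\hat F)/q$.
The first $n_j$ requests are a uniform sample, so $E[\eta\,\hat u(F)]=u(F)/q$ for each fixed $F$.
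Hence $E[\phi(\hat F)]\le\opt(X)$.

For $y\ge0$, apply Fact~\ref{fact:chernoff} to each $F$ with deviation $(D+1)|F|+y$.
We have $\sum_Fe^{-(D+1)|F|}=(1+e^{-(D+1)})^{2^D}\le e$.
So, except with probability $e^{1-y}$, every $F$ satisfies $u(F)/q\le2\eta\,\hat u(F)+2|F|+2y$.
The epoch then costs at most $3\phi(\hat F)+2y$.
Its expected cost is thus at most $3\,\opt(X)+4$, which proves the bound on $\rho$.

\paragraph{The Family of Inputs:}
Choose a uniformly random leaf, and let $v_0,\dots,v_D$ be the path to it from the root.
For $1\le j\le D$, the input has $q\Gamma^{D-j}$ copies of $v_j$.
These number at most $q\Gamma^D\le n$, and the remaining requests are copies of the root.
Buying the chosen leaf shows that $\opt\le1$.

\paragraph{The Adversary's Strategy:}
Let $\pi_j$ be the position of the $q$-th copy of $v_j$ in the original random order.
There are at most $2q\Gamma^{D-j-1}$ requests deeper than $v_j$.
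Each precedes $\pi_j$ with probability $q/(q\Gamma^{D-j}+1)$, so the expected number that do is at most $2q/\Gamma$.
By Markov's inequality and a union bound, with probability at least $1-\frac{2qD}{\Gamma t}\ge\frac12$, this number is less than $t$ for every $j$.
This event is independent of the leaf.
If it fails, the adversary does nothing.

Otherwise $\pi_1<\dots<\pi_D$, because $q\ge t$.
For $j\ge2$, the adversary holds each copy of $v_j$ that precedes $\pi_{j-1}$, and releases these copies in order just after position $\pi_{j-1}$.
It holds fewer than $t$ requests at any time, so it is $t$-bounded.
Let phase $j$ end when the $q$-th copy of $v_j$ has been served.
Phase $j$ then contains $q$ copies of $v_j$ and no deeper request.

\paragraph{The Algorithm's Expected Cost:}
Condition on the event above.
Let $N_j$ be the number of leaves under $v_j$ that the algorithm owns at the end of phase $j$, with $N_0=0$.
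Let $P_j$ be the number of leaves it buys during phase $j$.
Given everything seen before phase $j$, the node $v_j$ is a uniformly random child of $v_{j-1}$.
Hence $E[N_j]\le E[N_{j-1}]/2+E[P_j]$, and so $\sum_jE[N_j]\le2\sum_jE[P_j]$.

If $N_j=0$, the service cost in phase $j$ is at least $1$.
Therefore the expected service cost plus $2\sum_jE[P_j]$ is at least $D$, and the expected total cost is at least $D/2$.
Without the conditioning it is at least $D/4$.
Some fixed leaf attains this average, which proves Theorem~\ref{thm:lower}. \qed

\section{Completing a Random Subset} \label{sec:completion}

For a finite set $Y$, let $\mu_a$ be the law of a subset that contains each element independently with probability $a$.
The family $\G$ below is arbitrary and has only constant probability.
Even so, the conclusion fails with exponentially small probability.

\begin{theorem} \label{thm:completion}
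Let $0<a<1$, $k\ge7$ and $h=40k$.
Let $\G$ be a family of subsets of $Y$ with $\mu_{a/2}(\G)\ge\frac12$.
Call $W\subseteq S$ \emph{completable} if $W\cup H\in\G$ for some $H\subseteq Y\setminus S$ with $|H|\le h$.
Call $S$ \emph{poor} if less than an $e^{-h}$ fraction of its subsets are completable.
Then $\mu_a(S\text{ is poor})<e^{-k}$.
\end{theorem}

The proof couples a poor set with a member of $\G$, one element at a time.
Write $\kl(u\|v)$ for the relative entropy between Bernoulli laws.
We use the standard bounds $\kl(u\|v)\ge(\sqrt u-\sqrt v)^2$ and $\kl(u\|\frac12)\le(2u-1)^2$.
The next lemma bounds the cost of one step of the coupling.

\begin{lemma} \label{lem:step}
For $\alpha,\beta\in[0,1]$, with the second term taken to be $0$ if $\alpha=0$,
\[
\max(\beta-\alpha,0)+\alpha\,\kl\big(\min(1,\beta/\alpha)\,\big\|\,\tfrac12\big)\ \le\ 18\big(\kl(\alpha\|a)+\kl(\beta\|a/2)\big).
\]
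\end{lemma}
\begin{proof}
Let $\delta=(\sqrt{2\beta}-\sqrt\alpha)^2$.
If $\beta\le\alpha$ and $\alpha>0$, the left side is at most
\[
(2\beta-\alpha)^2/\alpha=\delta(\sqrt{2\beta}+\sqrt\alpha)^2/\alpha\le(1+\sqrt2)^2\delta.
\]
Otherwise $\beta\ge\alpha$, and the left side is at most $(\beta-\alpha)+\alpha=\beta\le\delta/(\sqrt2-1)^2$.
In both cases it is at most $6\delta$.
Now write $\sqrt{2\beta}-\sqrt\alpha=\sqrt2\,(\sqrt\beta-\sqrt{a/2})+(\sqrt a-\sqrt\alpha)$.
The Cauchy--Schwarz inequality gives $\delta\le3(\kl(\beta\|a/2)+\kl(\alpha\|a))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:completion}]
Suppose that the poor sets have measure at least $e^{-k}$.
Let $S$ have law $\mu_a$ conditioned on being poor, and let $C$ have law $\mu_{a/2}$ conditioned on $\G$.
These laws have relative entropy at most $k$ and $\ln2$ with respect to $\mu_a$ and $\mu_{a/2}$, respectively.

Enumerate $Y$ and identify sets with indicator vectors.
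Let $\alpha_j$ be the probability that $S_j=1$ given $S_1,\dots,S_{j-1}$.
Define $\beta_j$ in the same way for $C$, with value $0$ on impossible histories.
By the chain rule,
\[
E\sum_j\kl(\alpha_j\|a)\le k,\qquad E\sum_j\kl(\beta_j\|a/2)\le\ln2.
\]
Couple the two sets by drawing a fresh uniform $\xi_j\in[0,1]$ at step $j$, and setting $S_j=1$ if $\xi_j<\alpha_j$ and $C_j=1$ if $\xi_j<\beta_j$.
This joint law $\nu$ has the correct marginals.

Define a second law $\nu'$ by the same steps, except that $C_j$ is a fair coin whenever $S_j=1$.
Under $\nu'$ the set $S$ has the same law as before, and given $S$ the set $S\cap C$ is a uniformly random subset of it.
Under $\nu$, given the past and $S_j=1$, the probability that $C_j=1$ is $\min(1,\beta_j/\alpha_j)$.
The chain rule and Lemma~\ref{lem:step} give
\begin{align*}
E_\nu|C\setminus S|+\KL(\nu\|\nu')
&=E_\nu\sum_j\Big(\max(\beta_j-\alpha_j,0)+\alpha_j\,\kl\big(\min(1,\beta_j/\alpha_j)\,\big\|\,\tfrac12\big)\Big)\\
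&\le18(k+\ln2)\ \le\ h/2-\ln2,
\end{align*}
where the last step uses $k\ge7$.

Let $\Ev$ be the event that $S\cap C$ is a completable subset of $S$.
Under $\nu$ we have $C\in\G$, so $\Ev$ holds whenever $|C\setminus S|\le h$.
By Markov's inequality, $\nu(\Ev)\ge\frac12$.
On the other hand, $\nu'(\Ev)<e^{-h}$ because $S$ is poor.
By data processing,
\[
\KL(\nu\|\nu')\ge\nu(\Ev)\ln\frac1{\nu'(\Ev)}-\ln2>h/2-\ln2,
\]
which is a contradiction.
\end{proof}

\section{Discussion of Sharp Jumps} \label{sec:models}

Lang~\cite{L18} asked whether time, space or approximation factor can jump sharply when $t$ grows by a constant factor.
For the competitive ratio of a covering problem, Corollary~\ref{cor:semi} limits the total growth up to any $t$.
The next lemma rules out a jump at any point beyond a logarithmic value of $t$.

\begin{lemma}
Let $t\ge36\ln n$.
Suppose a covering problem has an $r$-competitive algorithm for $t$-semirandom streams of each length up to $n$.
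Then it has an $O(r)$-competitive algorithm for $2t$-semirandom streams of length $n$.
\end{lemma}
\begin{proof}
Before the stream starts, give each position one of three colors uniformly at random.
Run the given algorithm separately on each color class.
The resulting colors of the requests are independent of both the original and the delivered order.
A request overtakes fewer than $2t$ others.
By a Chernoff bound, it overtakes $t$ or more of its own color with probability at most $e^{-t/18}\le1/n^2$.
So the event $\Ev$ that this happens to no request has probability at least $1-1/n$.

Given the colors of the requests, the original order of each class is uniform.
Consider the randomized adversary for a class that produces its delivered order when $\Ev$ holds and does nothing otherwise.
This adversary is $t$-bounded.
So the expectation of the cost incurred on $\Ev$ is at most $3r\,\opt(X)$.
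Combining with greedy by Lemma~\ref{lem:combine}(a) gives expected cost at most $(24r+32)\opt(X)$.
\end{proof}

No such statement holds for space.
In the following \emph{lookup} problem with parameter $t$, the input is determined by $x\in\{0,1\}^N$ and $i\in[N]$.
The stream consists of $3t$ copies of each pair $(j,x_j)$ and $t$ copies of the query $i$, so $n=3tN+t$.
The goal is to output $x_i$ with probability at least $\frac23$.

\begin{lemma}
For every $t\ge1$, the lookup problem with parameter $t$ can be solved in one pass with $O(\log n)$ bits in $t$-semirandom order, but needs $\Omega(n/t)$ bits in $(t+1)$-semirandom order.
\end{lemma}
\begin{proof}
For the upper bound, store the first query and wait for a pair $(i,x_i)$.
With probability $\frac34$, some copy of this pair comes after all $t$ queries in the original order.
It cannot overtake all of them, so it is delivered after at least one.

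A $(t+1)$-bounded adversary can move all the queries to the end.
The algorithm then gives a one-way protocol for indexing.
Alice runs it on her pairs in random order and sends its memory to Bob, who appends the queries.
Such a protocol needs $\Omega(N)$ bits~\cite{KNR99}.
\end{proof}

\paragraph{Open Question:}
Can the reduction of Theorem~\ref{thm:main} be made to run in polynomial time, with no dependence on $b$, when $\A$ is competitive on every input?
Theorem~\ref{thm:lower} also leaves room for an additive bound in which $f$ is evaluated further out.
If a covering problem has ratio $\rho$ in random order on all streams of polynomial length, is its ratio in $t$-semirandom order $O(\rho+f(T^{O(1)}))$?

\end{document}
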